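# Validity and sharp lifespan of the adiabatic approximation for the $F=1$ spinor nonlinear Schrödinger equation with nonvanishing boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long solitons of the focusing $F=1$ spinor nonlinear Schrödinger equation on a nonzero background follow adiabatic dynamics under a localized perturbation of size $\epsilon$. For ferromagnetic and polar solitons, and for multi-solitons, we prove modulation equations for the eigenvalues and polarization data, with explicit coefficients and error bounds. On a background of unit amplitude, the solution stays near the soliton family until time $\frac12\log\frac1\epsilon+\frac{m+1}4\log\log\frac1\epsilon+O(1)$, and then leaves it. Here $m$ is the order of vanishing of an explicit radiation amplitude. We show that $m$ is finite for every nonzero smooth compactly supported potential, under a mild condition at one endpoint of its support. The adiabatic picture therefore does not extend to the slow time scale $1/\epsilon$. The main tool is a contour formula for the linearized flow that yields its sharp growth rate.

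## 1. Introduction

At a special ratio of the coupling constants, an attractive spin-1 condensate is described by the integrable matrix nonlinear Schrödinger (NLS) equation. Its solitons on a nonzero background carry an internal polarization and are of ferromagnetic or polar type [1, 2].

Under a weak perturbation one expects a soliton to keep its form while its spectral data drift. This is the principle of the perturbation theories of Karpman and Maslov [3] and of Kaup and Newell [4]. Doktorov, Wang and Yang [5] applied it to spinor solitons on zero background.

Rothos [6] recently treated nonvanishing boundary conditions. The main theorem of [6] states that a soliton with one simple eigenvalue stays, to leading order, on the one-soliton manifold, and that its parameters obey a finite-dimensional system. The derivation is formal. Persistence on the slow time $\epsilon t$ is assumed there, and no error is estimated.

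The focusing background is, however, modulationally unstable, so any radiation emitted by the soliton is amplified. To control it one needs a precise bound on the linearized flow about a time-dependent solution.

For the scalar equation, perturbations of the Kuznetsov–Ma soliton were studied by inverse scattering in [7], and its instability in Sobolev spaces in [8]. Haragus and Pelinovsky [9] constructed solutions of the linearized equation at this soliton and left their completeness open. Bilman and Miller [10] obtained a complete set at the Peregrine solution. Completeness of squared eigenfunctions goes back to Kaup [11], and Gerdjikov and Ivanov [12] established it for the repulsive spinor model with constant boundary conditions.

We use the contour method of [11, 12] and, as in [10], the fact that transition matrices are entire in the spectral parameter. The passage from linear to nonlinear growth is the bootstrap argument of Guo and Strauss [13].

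### Main results

- (i) We solve the linearized equation about any multi-soliton and obtain its sharp growth bound (Proposition 3.1).
- (ii) We prove that the solution stays near the soliton up to an explicit time, and that this time is optimal up to $O(1)$ (Section 4).
- (iii) We prove modulation equations with error bounds. They cover several solitons, as well as polar solitons, whose double eigenvalue may split (Section 5).
- (iv) For the external potentials considered in [6], we evaluate the coefficients and prove that breakdown occurs (Section 6).

### Main theorem

We normalize the background amplitude to one and work in the frame rotating with it. For an $n\times n$ matrix $q$, consider

$$iq_t+q_{xx}+2(qq^\dagger-I)q=\epsilon R[q],\qquad q(\cdot,0)=q_{\rm sol}(\cdot,0)+\epsilon w_0. \tag{1.1}$$

The spinor model is the case $n=2$, $q=q^T$. The function $w_0$ is Schwartz and may be zero. The function $q_{\rm sol}$ is an $N$-soliton with eigenvalues $k_j$, multiplicities $r_j$ and polarization data $c_j$ (Definition 2.1).

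Write $\langle x\rangle=1+|x|$. We assume that $R[q]$ is a polynomial in the entries of $q$ and $\bar q$, with coefficients that are smooth in $(x,t)$ and bounded with all derivatives. We also assume that

$$\int\langle x\rangle^l\,|\partial_x^iR[q_{\rm sol}]|\,dx\le C_{il}\langle t\rangle^l\qquad(i,l\ge0). \tag{1.2}$$

One example is $V(x)(q-q_c)$, with $V$ Schwartz and $q_c$ a constant matrix. Another is the detuning $(\operatorname{tr}qq^\dagger-n)q$ of the integrable coupling.

The emitted radiation is measured by an explicit integral $\mathcal A(\lambda)$, given in (4.1). The most unstable mode corresponds to $\lambda_*=1/\sqrt2$.

**Theorem 1.1 (Adiabatic modulation and its lifespan).** *Let $m\ge0$ be an integer with $\mathcal A(\lambda)=O(|\lambda-\lambda_*|^m)$; the choice $m=0$ is always allowed. Put*

$$\delta(t)=\epsilon\,e^{2t}\langle t\rangle^{-(m+1)/2}.$$

*There are $d_0,C>0$ with the following property. Fix $0<d\le d_0$ and $\beta>0$, and let $T$ be the largest root of $\delta(T)=d$, so that*

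$$T=\tfrac12\log\tfrac1\epsilon+\tfrac{m+1}4\log\log\tfrac1\epsilon+O(1). \tag{1.3}$$

*Then the following hold for all sufficiently small $\epsilon$.*

*(a) The solution of (1.1) exists on $[0,T]$, and $\|q(t)-q_{\rm sol}(t)\|_{L^\infty}\le C\delta(t)$.*

*(b) As long as $\epsilon\langle t\rangle^3e^{2t}\le1$, the discrete scattering data $(K_j,\mathbf c_j)$ of $q(t)$ satisfy*

$$\begin{aligned}\dot K_j&=-\epsilon\int\tilde f_j\,G_{\rm sol}\,f_j\,dx+O(\epsilon^2\langle t\rangle^3e^{2t}),\\ \dot{\mathbf c}_j&=-\epsilon\int\mathbb P_j\,\Xi_j\,G_{\rm sol}\,f_j\,dx+O(\epsilon^2\langle t\rangle^3e^{2t}).\end{aligned} \tag{1.4}$$

*Here $K_j$ is an $r_j\times r_j$ matrix whose eigenvalues are Lax eigenvalues of $q(t)$, and $G_{\rm sol}$ is the block matrix of $-iR[q_{\rm sol}]$. The remaining factors are the explicit soliton quantities (5.1).*

*(c) If $\mathcal A$ vanishes at $\lambda_*$ to order exactly $m$, then*

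$$\|q(T)-f\|_{L^\infty}\ge d/C$$

*for every function $f$ of total variation at most $\beta$.*

*(d) On all of $[0,T]$, the Lax operator has exactly $r_j$ eigenvalues near $k_j$, counted with multiplicity. They lie within $\epsilon^{1/r_j-o(1)}$ of $k_j$.*

Solitons have uniformly bounded total variation, whatever their positions and phases (Lemma 2.1). So (c) says that no adjustment of the soliton parameters restores the approximation at time $T$. Together, (a) and (c) show that the exit time from a small neighbourhood of the soliton family is given by (1.3). For a background of amplitude $k_0$, scaling divides this time by $k_0^2$.

**Corollary 1.2.** *Let $w_0=0$ and $R[q]=V(x)(q-q_c)$, where $V\in C_c^\infty(\mathbb R)$ is real and not identically zero. Suppose that $q_{\rm sol}(y_0,0)\ne q_c$ at $y_0=\min\operatorname{supp}V$. Then (c) holds for some finite $m$, and the exit time is $(\frac12+o(1))\log\frac1\epsilon$.*

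Since $q_{\rm sol}(\cdot,0)$ is real analytic and nonconstant, the condition excludes only a discrete set of points $y_0$. Since $\epsilon T\to0$, the persistence on the slow time scale assumed in [6] fails for perturbations of the form studied there.

### Organization of the paper

Section 2 introduces the Lax pair, the solitons and the function spaces. Section 3 treats the linearized equation. Section 4 proves (a) and (c), and Section 5 proves (b) and (d). Section 6 specializes to external potentials and proves Corollary 1.2.

## 2. Preliminaries: the Lax representation and the soliton solutions

For $n\times n$ matrices $q,w,g,f$, the corresponding capital letter denotes the block matrix built in the same way as $Q$:

$$Q=\begin{pmatrix}0&q\\-q^\dagger&0\end{pmatrix},\qquad J=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad E_\pm=\tfrac12(I\pm J).$$

The Lax pair is $\Phi_x=U\Phi$, $\Phi_t=B\Phi$, where

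$$U=-ikJ+Q,\qquad B=2kU+iJ(Q_x-Q^2-I).$$

With $g=-iR[q]$, equation (1.1) is equivalent to

$$U_t-B_x+[U,B]=\epsilon G. \tag{2.1}$$

A subscript $0$ on $Q,U,\Phi$ refers to the background $q=I$. On the curve $\lambda^2=k^2+1$ put

$$\theta=\lambda(x+2kt),\qquad\zeta=i(k-\lambda),\qquad\pi_\pm=\tfrac12(I\pm iU_0/\lambda).$$

Since $U_0^2=-\lambda^2I$, the $\pi_\pm$ are complementary projectors, and $U_0\pi_\pm=\mp i\lambda\pi_\pm$. A fundamental solution on the background is

$$\Phi_0=(e^{-i\theta}X,\ e^{i\theta}Y),\qquad X=\begin{pmatrix}I\\\zeta I\end{pmatrix},\qquad Y=\begin{pmatrix}\zeta I\\I\end{pmatrix}.$$

On $\Omega=\{\operatorname{Im}k>0\}\setminus i(0,1]$ we take the branch with $\operatorname{Im}\lambda>0$.

**Definition 2.1.** Let $k_1,\dots,k_N\in\Omega$ be distinct, and put $\eta_j=\operatorname{Im}k_j$. Let $c_j=\binom{a_j}{b_j}$, where $a_j,b_j$ are $n\times r_j$ matrices of rank $r_j$. Set $D^{[0]}=I$ and

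$$D^{[j]}=\Big(I-\frac{2i\eta_j}{k-\bar k_j}P_j\Big)D^{[j-1]},$$

where $P_j(x,t)$ is the orthogonal projector onto the range of $D^{[j-1]}(k_j)\Phi_0(k_j)c_j$. Then put

$$D=D^{[N]},\qquad Q_{\rm sol}=Q_0+2\sum_j\eta_j[J,P_j],\qquad\Phi_{\rm sol}=D\Phi_0 .$$

By the dressing theorem [14, 15], $q_{\rm sol}$ solves the unperturbed equation and $\Phi_{\rm sol}$ solves its Lax pair. Multiplying $q$ by a constant unitary matrix preserves the equation and our hypotheses, so such multiples are covered too.

Let $x_j(t)$ be the point where $\theta(x,t,k_j)$ is real. It is linear in $t$.

**Lemma 2.1.**

1. *$D=I+\sum_jD_j(x,t)/(k-\bar k_j)$ and $D(k)^{-1}=D(\bar k)^\dagger$. The $D_j$ are bounded with all derivatives, and for some $\nu>0$,*
$$|\partial_x^lD_j|\le C_l\sum_ie^{-\nu|x-x_i(t)|}\qquad(l\ge1).$$
2. *The limits $D_\pm(k)$ and $q_\pm$ as $x\to\pm\infty$ do not depend on $t$, and $q_\pm$ are unitary.*
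3. *$\ker\Phi_{\rm sol}(k_j)=\operatorname{ran}c_j$. Near $k_j$, the matrices $D_-X$ and $D_+Y$ have rank $n$.*
4. *The total variation of $q_{\rm sol}(\cdot,t)$ is bounded uniformly in $t$, in data ranging over a compact set, and under the shifts $b_j\mapsto e^{\alpha_j}b_j$, $\alpha_j\in\mathbb C$.*

*Proof.* Let $\hat P_j$ be the orthogonal projector onto the range of $Xa_j+e^{2i\theta}Yb_j$ at $k=k_j$. It is a smooth function of $e^{2i\theta}$ on the Riemann sphere, and $|e^{2i\theta}|=e^{-2\operatorname{Im}\lambda(k_j)(x-x_j(t))}$.

The matrix $D^{[j-1]}(k_j)$ is always invertible. Hence $P_j$ is a smooth function of $(\hat P_1,\dots,\hat P_j)$ on a compact product of Grassmannians. This gives item 1, item 4 and the limits in item 2.

We have $U=DU_0D^{-1}+D_xD^{-1}$ and $U^2=Q^2-k^2I$. Therefore $Q_{\rm sol}^2+I=O(|D_x|)$, and $q_\pm$ are unitary.

Finally, $\ker D(k_j)=\operatorname{ran}\hat P_j$, also in the limits $x\to\pm\infty$. This kernel is $\operatorname{ran}Yb_j$ at $-\infty$ and $\operatorname{ran}Xa_j$ at $+\infty$. Since $\operatorname{ran}X\cap\operatorname{ran}Y=0$, item 3 follows. ∎

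**The spinor reduction.** Take $n=2$, $N=1$, $a_1=I$ and $b_1=b_1^T$. The range of $\Phi_0c_1$ is then Lagrangian for the standard symplectic form, and this makes $q_{\rm sol}$ symmetric.

If $b_1$ is invertible, we obtain a polar soliton, with $r_1=2$. If $b_1$ has rank one, dress first with the vector corresponding to $\ker b_1$. This only replaces the background by another constant unitary matrix. The result is therefore a unitary multiple of a soliton with $r_1=1$, which is ferromagnetic in the terminology of [2].

If $w_0$ is symmetric and $R$ commutes with transposition, the solution of (1.1) stays symmetric by uniqueness.

**Function spaces.** Let $\Box_l$, $l\in\mathbb Z$, be a smooth decomposition into unit frequency intervals. For $p\in\{1,\infty\}$, the norm of the modulation space $M^{p,1}$ is $\|f\|_{(p)}=\sum_l\|\Box_lf\|_{L^p}$. We use the standard inequalities [16]

$$\|f\|_{L^p}\lesssim\|f\|_{(p)}\lesssim\|f\|_{W^{2,p}},\qquad\|f\|_{(\infty)}\lesssim\|f\|_{(1)},\qquad\|fg\|_{(p)}\lesssim\|f\|_{(\infty)}\|g\|_{(p)}. \tag{2.2}$$

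We also need a multiplier bound. Suppose that $r$, $r'$ and $\omega''$ are bounded and that $\omega$ is real. Then the Fourier multiplier $re^{i\tau\omega}$ has norm $O(\langle\tau\rangle)$ on $M^{p,1}$. Indeed, on each unit interval the linear part of $\omega$ acts as a translation. The remaining symbol has $H^1$ norm $O(\langle\tau\rangle)$, which bounds the $L^1$ norm of its kernel.

## 3. The linearized problem with nonvanishing boundary conditions

In this section $Q=Q_{\rm sol}$. The linearized equation for a block-off-diagonal matrix $W$ is

$$W_t=iJW_{xx}-2iJ(Q^2W+QWQ+WQ^2+W). \tag{3.1}$$

We denote its propagator by $S(t,s)$.

**Lemma 3.1.** *If $M_x=[U,M]$ and $M_t=[B,M]$, then $[J,M]$ solves (3.1).*

*Proof.* Let $M_d$ and $M_o$ be the diagonal and off-diagonal block parts of $M$. Then

$$\partial_xM_d=[Q,M_o],\qquad\partial_xM_o=-2ikJM_o+[Q,M_d], \tag{3.2}$$

$$\partial_tM_o=-4ik^2JM_o-iJ(Q^2M_o+M_oQ^2+2M_o)+2k[Q,M_d]+iJ[Q_x,M_d].$$

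Computing $\partial_x^2M_o$ from (3.2) and comparing, we find

$$\partial_tM_o=iJ\partial_x^2M_o-2iJ(Q^2M_o-QM_oQ+M_oQ^2+M_o).$$

Multiply by $2J$ and use $JQ=-QJ$. ∎

Put $z=x-y$, $\tau=t-s$ and $\vartheta=\lambda(z+2k\tau)$. Define

$$\Pi_\pm=e^{\mp i\vartheta}D(x,t)\pi_\pm D(y,s)^{-1},\qquad\Pi'_\pm=e^{\pm i\vartheta}D(y,s)\pi_\pm D(x,t)^{-1}.$$

For an off-diagonal matrix $Z$, set

$$\Theta(k,\lambda)Z=[J,\Pi_-Z\Pi'_+],\qquad H(\lambda)=\sum_{k^2=\lambda^2-1}\frac\lambda k\,\Theta(k,\lambda).$$

The sum is even in $k$ and regular at $k=0$, so $H$ is meromorphic in $\lambda$. It has at most a simple pole at $0$. Its other poles lie below the points $k=k_j,\bar k_j$ of the curve, and they are not real.

The matrix $\mathcal T=\Pi_++\Pi_-$ is the transition matrix of the Lax pair from $(y,s)$ to $(x,t)$. It is entire in $k$, and so is

$$\Pi_-Z\Pi_+'+\Pi_+Z\Pi_-'+\Pi_+Z\Pi_+'+\Pi_-Z\Pi_-'=\mathcal TZ\mathcal T^{-1}. \tag{3.3}$$

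Fix $\Lambda>1$ such that all poles of $H$ lie in $|\lambda|<\Lambda$. Let $\mathcal C_+$ (respectively $\mathcal C_-$) be the real line with $[-\Lambda,\Lambda]$ replaced by the upper (respectively lower) semicircle.

**Lemma 3.2.** *$\oint_{|\lambda|=\Lambda}H\,d\lambda=0$.*

*Proof.* On both sheets $(\lambda/k)\,d\lambda=dk$, and changing the sign of $\lambda$ exchanges $\pi_+$ and $\pi_-$. Applied to $Z$, the integral therefore equals

$$\oint[J,\Pi_-Z\Pi'_++\Pi_+Z\Pi'_-]\,dk$$

over a large circle, with $\lambda\sim k$. By (3.3) this is $-\sum_\pm\oint[J,\Pi_\pm Z\Pi_\pm']\,dk$.

These last terms contain no exponential. Moreover $\pi_\pm=E_\pm+O(1/k)$, $D=I+O(1/k)$ and $E_\pm ZE_\pm=0$. Hence $\Pi_\pm Z\Pi'_\pm$ is $O(1/k)$, and its leading term is block diagonal. Its commutator with $J$ is $O(k^{-2})$, so the integrals vanish. ∎

For real $\lambda$ with $0<|\lambda|<1$, the growing branch is

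$$k(\lambda)=-i\operatorname{sgn}(\lambda)\sqrt{1-\lambda^2},\qquad\sigma(\lambda)=4ik\lambda=4|\lambda|\sqrt{1-\lambda^2}.$$

The rate $\sigma$ attains its maximum at $\pm\lambda_*$, and $\sigma=2-8(\lambda-\lambda_*)^2+\cdots$ near $\lambda_*$.

Let $r$ be smooth, supported in $\{\sigma>1\}$, and vanishing to order $m$ at $\pm\lambda_*$. Then, for $\tau\ge0$ and every $L$,

$$\Big|\int r\,e^{2i\lambda z+\sigma\tau}d\lambda\Big|\le C_L\,e^{2\tau}\langle\tau\rangle^{-(m+1)/2}\big\langle z/\langle\tau\rangle^{1/2}\big\rangle^{-L}. \tag{3.4}$$

This follows by integration by parts. Indeed, $\sigma\le2-(|\lambda|-\lambda_*)^2/C$ on the support, so each derivative costs a factor $\langle\tau\rangle^{1/2}$.

Let $\chi_*$ be an even cutoff, supported in $\{\sigma>1\}$ and equal to $1$ near $\pm\lambda_*$. Let $S_u(t,s)$ be the operator with kernel

$$\mathcal K_u=-\frac1{2\pi}\int\chi_*\frac\lambda k\,\Theta(k(\lambda),\lambda)\,d\lambda .$$

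**Proposition 3.1.** *For $Z\in C_c^\infty$,*

$$S(t,s)Z(x)=-\frac1{2\pi}\int_{\mathcal C_+}\int_{\mathbb R}H(\lambda)Z(y)\,dy\,d\lambda. \tag{3.5}$$

*For $\tau=t-s\ge0$, $p\in\{1,\infty\}$ and every $L$, the operator norms on $M^{p,1}$ satisfy*

$$\|S(t,s)\|\le Ce^{2\tau},\qquad\|S(t,s)-S_u(t,s)\|\le C_Le^{2\tau}\langle\tau\rangle^{-L}. \tag{3.6}$$

*Proof.* **Step 1: equation and initial value.** The inner integral in (3.5) decays rapidly as $\lambda\to\pm\infty$. For each $\lambda$ it solves (3.1), by Lemma 3.1. So the right side of (3.5) solves (3.1).

At $\tau=0$ we have $H=e^{2i\lambda z}(-2+h_0(\lambda))$, where $h_0$ is rational and $O(1/\lambda)$. The constant term gives $Z(x)$, by Fourier inversion.

For the term with $h_0$, truncate the contour at a large radius. If $z>0$, deform it to the upper semicircle of that radius. If $z<0$, first pass to $\mathcal C_-$ by Lemma 3.2, and use the lower semicircle. By Jordan's lemma the result is bounded and tends to zero. Dominated convergence in $y$ shows that this term contributes nothing.

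We now prove (3.6) for the right side of (3.5). Uniqueness for (3.1) in $L^2$ then identifies it with $S$.

**Step 2: high frequencies.** Let $\chi$ be a compactly supported cutoff, equal to $1$ on $[-\Lambda-1,\Lambda+1]$ and on the semicircles.

By Lemma 2.1, the part of (3.5) containing $1-\chi$ is a finite sum of products of three operators. The outer two are multiplications by functions that are bounded with all derivatives. The middle one is a Fourier multiplier with phase $\pm4\tau\lambda\sqrt{\lambda^2-1}$. By Section 2, this part has norm $O(\langle\tau\rangle)$.

The remaining part has kernel

$$\mathcal K=-\frac1{2\pi}\int_{\mathcal C_\pm}\chi H\,d\lambda ,$$

and Lemma 3.2 allows either contour.

**Step 3: the region $|z|\ge A\langle\tau\rangle$.** The product $k\lambda$ is real where $\mathcal C_\pm$ meets the real axis. We can therefore choose $A$ such that $2|\operatorname{Im}(k\lambda)|\le A|\operatorname{Im}\lambda|$ on $\mathcal C_\pm$.

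Use $\mathcal C_+$ for $z>0$ and $\mathcal C_-$ for $z<0$. Then $|e^{2i\vartheta}|\le1$ on the contour. Two integrations by parts against $e^{2i\lambda z}$ give

$$|\mathcal K|\le C\langle\tau\rangle^2z^{-2}.$$

By (3.4), the integral of the bound for $|\mathcal K_u|$ over this region is $O(e^{2\tau}\langle\tau\rangle^{-L})$ for every $L$.

**Step 4: the region $|z|\le A\langle\tau\rangle$.** Let $\rho$ be a small multiple of $1/\langle\tau\rangle$. Move $\mathcal C_+$ down to the real line, indented above $0$ by a semicircle of radius $\rho$.

On the indentation $\vartheta$ is bounded, so its contribution is $O(1)$. After subtracting $\mathcal K_u$, the real line contributes $O(\langle\tau\rangle e^{\gamma\tau})$ for some $\gamma\in(0,2)$.

It remains to bound the residues of $\Theta\,dk$ at the points $k'\in\{k_j,\bar k_j\}$. On the circle $|k-k'|=\rho$, the phase $\vartheta$ varies by $O(1)$, and the four factors $D^{\pm1}$ together are $O(\rho^{-2})$. There are two cases.

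- If $\operatorname{Im}\vartheta(k')\ge0$, the factor $e^{2i\vartheta}$ in $\Theta$ is bounded on the circle. The residue is then $O(\rho^{-1})$.
- If $\operatorname{Im}\vartheta(k')<0$, use (3.3) to replace $\Pi_-Z\Pi'_+$ by minus the other three terms, which does not change the residue. These terms carry the factors $e^{-2i\vartheta}$, $1$ and $1$, which are bounded. The residue is again $O(\rho^{-1})$.

**Step 5: conclusion.** Steps 3 and 4 apply equally to $x$-derivatives of the kernels. Thus $\mathcal K-\mathcal K_u$ and its first two $x$-derivatives are dominated by a function of $z$ with $L^1$ norm $O(e^{2\tau}\langle\tau\rangle^{-L})$.

By (3.4), the same holds for $\mathcal K_u$ with $L^1$ norm $O(e^{2\tau})$. Young's inequality bounds these operators from $L^p$ to $W^{2,p}$, and (2.2) gives (3.6). ∎

## 4. Radiation and the lifespan of the soliton profile

Put $W=Q-Q_{\rm sol}$. Its first-order approximation is $\epsilon W_1$, where

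$$W_1(t)=S(t,0)W_0+\int_0^tS(t,s)G_{\rm sol}(s)\,ds .$$

For $0<|\lambda|<1$ and $k=k(\lambda)$, define the radiation amplitude

$$\mathcal A(\lambda)=\pi_-\Big[\int e^{-2i\lambda y}\,(D^{-1}W_0D)\big|_{s=0}\,dy+\int_0^\infty\!\!\int e^{-2i\lambda y-4ik\lambda s}D^{-1}G_{\rm sol}D\,dy\,ds\Big]\pi_+ . \tag{4.1}$$

It is smooth by (1.2). Since $W_0$ and $G_{\rm sol}$ are skew-Hermitian and $D(k)^\dagger=D(\bar k)^{-1}$, we have $\mathcal A(-\lambda)=-\mathcal A(\lambda)^\dagger$.

Write $\mathcal A=\mathcal A_m(\lambda-\lambda_*)^m+\cdots$, put $k_*=k(\lambda_*)$, and set

$$\mathcal B(x,t)=D(k_*)\mathcal A_mD(k_*)^{-1},\qquad h(y)=\int\xi^me^{2i\xi y-8\xi^2}d\xi .$$

**Lemma 4.1.** *For $p\in\{1,\infty\}$,*

$$\|\epsilon W_1(t)\|_{(p)}\le C_1\delta_p(t),\qquad\text{where }\ \delta_p=\langle t\rangle^{1/(2p)}\delta .$$

*As $t\to\infty$, uniformly in $x$,*

$$\epsilon W_1=\delta(t)\big(\widetilde W-\widetilde W^\dagger+O(t^{-1/2})\big),\qquad\widetilde W=-\frac i{2\pi}\,h\Big(\frac x{\sqrt t}\Big)e^{i\sqrt2x}\,[J,\mathcal B]. \tag{4.2}$$

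*Proof.* By (1.2) and (2.2), $\|G_{\rm sol}(s)\|_{(1)}$ is bounded. By (3.6), replacing $S$ by $S_u$ changes $W_1$ by $O(e^{2t}\langle t\rangle^{-L})$ in $M^{1,1}$.

For $\tau<0$, the norm of $S_u$ is $O(\langle\tau\rangle^2e^{-|\tau|})$, because $\sigma>1$ on the support of $\chi_*$. So extending the $s$-integral to infinity costs $O(1)$. What remains is

$$-\frac1{2\pi}\int\chi_*\frac\lambda k\,[J,D\mathcal AD^{-1}]\,e^{2i\lambda x+\sigma t}\,d\lambda .$$

Applying (3.4) to this expression and to its first two $x$-derivatives gives the norm bounds.

For (4.2), substitute $\lambda=\lambda_*+\xi/\sqrt t$ and use $\lambda_*/k_*=i$. The contribution of $-\lambda_*$ follows from the symmetry of $\mathcal A$. ∎

**Proof of Theorem 1.1(a).** By (2.2), the equation for $W$ is locally well posed in $M^{1,1}$, and the solution continues while its norm stays bounded. Its $x$-derivatives solve linear equations, so it is smooth with integrable derivatives.

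As long as $\|W\|_{(\infty)}\le1$, we have

$$W=\epsilon W_1+\int_0^tS(t,s)\mathcal N(s)\,ds,\qquad\|\mathcal N\|_{(p)}\le C(\|W\|_{(\infty)}+\epsilon)\|W\|_{(p)} .$$

Here $\mathcal N$ collects the quadratic and cubic terms together with $\epsilon(G-G_{\rm sol})$.

Since $\log\delta$ is convex, $\delta\le d$ on $[0,T]$. Suppose that $\|W\|_{(p)}\le2C_1\delta_p$ on $[0,t]$ for both values of $p$. Then (3.6) gives

$$\|W-\epsilon W_1\|_{(p)}\le C\int_0^te^{2(t-s)}(\delta+\epsilon)\delta_p\,ds\le C_2\big(\delta(t)+\epsilon\langle t\rangle^{(m+3)/2}\big)\delta_p(t). \tag{4.3}$$

For small $d_0$ and $\epsilon$, the right side is at most $\frac12C_1\delta_p$. By continuity the assumed bounds hold on all of $[0,T]$, which proves (a). ∎

The case $p=1$ gives a bound that we need in Section 5:

$$\mu(t):=\|W(t)\|_{L^1}\le C\langle t\rangle^{1/2}\delta(t)\le C\epsilon e^{2t}. \tag{4.4}$$

**Proof of Theorem 1.1(c).** Now $\mathcal A_m\ne0$, so $|\mathcal B|\ge1/C$ everywhere.

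Since $\mathcal A_m=\pi_-\mathcal A_m\pi_+$, the matrix $M=e^{i\sqrt2x}\mathcal B$ solves $M_x=[U,M]$. The first equation in (3.2) becomes

$$i\sqrt2\,\mathcal B_d+\partial_x\mathcal B_d=[Q_{\rm sol},\mathcal B_o].$$

It follows that

$$1\le C\big(|[J,\mathcal B]|+|\mathcal B_x|\big). \tag{4.5}$$

Take $t=T$ and choose a compact interval on which $h\ne0$. Its dilation by $\sqrt T$ contains at least $\sqrt T/C$ disjoint intervals of length $\sqrt2\pi$.

The total variations of $f$, $q_{\rm sol}$ and $\mathcal B$ are bounded independently of $\epsilon$. So on one of these intervals, say $\mathcal I$, all three variations are $O(T^{-1/2})$. In particular $|\mathcal B_x|=O(T^{-1/2})$ at some point of $\mathcal I$. By (4.5), $|[J,\mathcal B]|\ge1/C$ throughout $\mathcal I$.

Average over $\mathcal I$ against $e^{-i\sqrt2x}$. This annihilates constants and the function $e^{-i\sqrt2x}$. Hence the averages of $Q_{\rm sol}-F$ and of $\widetilde W^\dagger$ are $O(T^{-1/2})$, while the average of $\widetilde W$ has norm at least $1/C$.

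By (4.2) and (4.3),

$$\|Q(T)-F\|_{L^\infty}\ge d/C-C_2d^2-o(1).$$

Decreasing $d_0$ proves (c). ∎

## 5. Perturbation of the scattering data and adiabatic evolution

By Lemma 2.1, $\Phi_{\rm sol}^{-1}$ has a simple pole at $k_j$, and the range of its residue lies in $\operatorname{ran}c_j$. Define the coefficients in (1.4) by

$$\Phi_{\rm sol}^{-1}=\frac{c_j\tilde f_j}{k-k_j}+\Xi_j+O(k-k_j),\qquad f_j=\Phi_{\rm sol}(k_j)\binom{a_j}0,\qquad\mathbb P_j=I-c_j(c_j^\dagger c_j)^{-1}c_j^\dagger. \tag{5.1}$$

The columns of $f_j$ are the bound states of the soliton.

Let $\Delta_j$ be a small closed disc in $\Omega$, centred at $k_j$. Let $\Phi=(\phi,\psi)$ be the Jost solutions of the perturbed potential $q(t)$, normalized by

$$\phi e^{i\theta}\to D_-X\quad(x\to-\infty),\qquad\psi e^{-i\theta}\to D_+Y\quad(x\to+\infty).$$

For $q=q_{\rm sol}$ we get $\Phi=\Phi_{\rm sol}$. In general, the zeros of $\det\Phi$ are the Lax eigenvalues. A hat denotes right multiplication by $e^{i\theta J}$.

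**Lemma 5.1.** *Let $\mathcal T_q(x,y)$ be the transition matrix of $\partial_x-U$ at time $t$. For $k\in\Delta_j$,*

$$\Phi_t=B\Phi+\epsilon\Phi^{(1)},\qquad\Phi^{(1)}=\Big(\int_{-\infty}^x\mathcal T_qG\phi\,dy,\ -\int_x^\infty\mathcal T_qG\psi\,dy\Big). \tag{5.2}$$

*Uniformly in $x$ and in $t\le T$, the matrices $\hat\Phi_{\rm sol}$ and $\hat\Phi^{(1)}_{\rm sol}$ are bounded, and*

$$|\hat\Phi-\hat\Phi_{\rm sol}|+|\hat\Phi^{(1)}-\hat\Phi_{\rm sol}^{(1)}|\le C\mu e^{C\mu}. \tag{5.3}$$

*Proof.* On $\partial\Delta_j$ the matrices $D^{\pm1}$ are bounded, so $\mathcal T_{\rm sol}(x,y)e^{i\lambda|x-y|}$ is bounded there. By the maximum principle it is bounded in $\Delta_j$.

We have the Volterra equation

$$\phi=\phi_{\rm sol}+\int_{-\infty}^x\mathcal T_{\rm sol}W\phi\,dy,$$

and there are analogous equations for $\psi$ and $\mathcal T_q$. Gronwall's inequality and $\|G-G_{\rm sol}\|_{L^1}\le C\mu$ give (5.3).

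By (2.1), the function $u=\phi_t-B\phi$ solves $u_x=Uu+\epsilon G\phi$. As $x\to-\infty$ we have $B-2kU\to0$ and $\partial_t(\phi e^{i\theta})\to0$, so $ue^{i\theta}\to0$. Variation of constants gives the first block of (5.2). The second block is obtained in the same way. ∎

To allow a multiple eigenvalue to split, we describe the discrete spectrum by a pair of matrices.

**Definition 5.1.** The data $(K_j,\mathbf c_j)$ are the solution $(K,\mathbf c)$ near $(k_jI,c_j)$ of

$$\mathcal F:=\frac1{2\pi i}\oint_{\partial\Delta_j}\Phi(k)\,\mathbf c\,(k-K)^{-1}dk=0,\qquad c_j^\dagger(\mathbf c-c_j)=0. \tag{5.4}$$

Inserting a factor $k^l$ in the integral gives $\mathcal FK^l$. Hence $\mathcal F_x=-iJ\mathcal FK+Q\mathcal F$, and condition (5.4) does not depend on $x$.

When (5.4) holds, the contribution of $\phi$ equals minus that of $\psi$, so it decays at both ends. Its columns span an invariant subspace of the Lax operator, on which that operator acts by $K$.

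For $r_j=1$, the number $K_j$ is the eigenvalue, and $\mathbf c_j=\binom ab$ is determined by $\phi a=-\psi b$. The directions of $a$ and $b$ are the polarizations. Their relative size and phase give the center and phase of the soliton.

**Proof of Theorem 1.1(b).** Evaluate (5.4) at $x=x_j(t)$. Shrink the contour to a radius $\rho$ equal to a small multiple of $1/\langle t\rangle$.

At this point $\theta(k_j)$ is real and $\partial_k\theta=O(\langle t\rangle)$. So $e^{\pm i\theta}$ is bounded on the small disc, and (5.3) holds there without the hats. Moreover $|\Phi_{\rm sol}^{-1}|\le C/|k-k_j|$, which gives $|\tilde f_j|\le C$ and $|\Xi_j|\le C/\rho$.

Write $K=k_jI+\rho\kappa$ and $\mathbf c=c_j+e$, with $c_j^\dagger e=0$. On a fixed ball, $\mathcal F$ is a bounded holomorphic function of $(\kappa,e)$, and $\mathcal F=\mathcal F_{\rm sol}+O(\mu)$. The map $\mathcal F_{\rm sol}$ vanishes at the origin, where its differential is

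$$\mathcal L(\kappa,e)=\rho\,\partial_k\Phi_{\rm sol}(k_j)\,c_j\kappa+\Phi_{\rm sol}(k_j)\,e .$$

The constant term of the identity $\Phi_{\rm sol}\Phi_{\rm sol}^{-1}=I$ at $k_j$ reads

$$\partial_k\Phi_{\rm sol}\,c_j\tilde f_j+\Phi_{\rm sol}\,\Xi_j=I .$$

The domain and target of $\mathcal L$ both have dimension $2nr_j$. Therefore

$$\mathcal L^{-1}Z=(\rho^{-1}\tilde f_jZ,\ \mathbb P_j\Xi_jZ),\qquad\|\mathcal L^{-1}\|\le C\langle t\rangle. \tag{5.5}$$

In the time range of (b), the quantity $\langle t\rangle^2\mu$ is uniformly small by (4.4). The map $\mathrm{id}-\mathcal L^{-1}\mathcal F$ is then a contraction on a ball of radius $1/(C\langle t\rangle)$.

So (5.4) has a unique solution in this ball, and its size is $O(\langle t\rangle\mu)$. The differential of $\mathcal F$ at this solution is $\mathcal L+O(\langle t\rangle\mu)$, with inverse $\mathcal L^{-1}+O(\langle t\rangle^3\mu)$. In particular, the solution is $C^1$ in $t$.

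Now differentiate (5.4) in $t$, keeping $x$ and the contour fixed, and use (5.2). The term containing $B$ vanishes, because $B$ is polynomial in $k$ and $\mathcal FK^l=0$. The term containing $\Phi^{(1)}$ is $\epsilon Z_j+O(\epsilon\langle t\rangle\mu)$, where

$$Z_j=\Phi^{(1)}_{\rm sol}(k_j)c_j=\int_{\mathbb R}\mathcal T_{\rm sol}(x,y)\,G_{\rm sol}(y)f_j(y)\,dy=O(1).$$

Here we used $\phi_{\rm sol}a_j=-\psi_{\rm sol}b_j=f_j$. Consequently

$$(\rho^{-1}\dot K_j,\ \dot{\mathbf c}_j)=-\epsilon\mathcal L^{-1}Z_j+O(\epsilon\langle t\rangle^3\mu).$$

Finally, at $k=k_j$ we have

$$\mathcal T_{\rm sol}(x,y)=\partial_k\Phi_{\rm sol}(x)\,c_j\tilde f_j(y)+\Phi_{\rm sol}(x)\,\Xi_j(y).$$

So $\mathcal L^{-1}$ maps the integrand of $Z_j$ to $(\rho^{-1}\tilde f_jG_{\rm sol}f_j,\ \mathbb P_j\Xi_jG_{\rm sol}f_j)$, evaluated at $y$. This shows that the integrals in (1.4) converge absolutely. Together with (4.4), it proves (1.4). ∎

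The initial values are $(k_jI,c_j)+O(\epsilon)$, with equality if $w_0=0$. The leading terms of (1.4) depend only on $t$ and the soliton data, so the system is solved by quadrature.

**Proof of Theorem 1.1(d).** We have $\operatorname{tr}U=\operatorname{tr}B=0$. Hence $\det\Phi$ does not depend on $x$, and

$$\partial_t\det\Phi=\epsilon\operatorname{tr}(\operatorname{adj}\hat\Phi\,\hat\Phi^{(1)}).$$

By (4.4), $\mu\le C\sqrt{\log(1/\epsilon)}$ on $[0,T]$, so $e^{C\mu}=\epsilon^{-o(1)}$. Using (5.3) and integrating in time, we obtain on $\Delta_j$

$$\det\Phi=(1-\zeta^2)^n\prod_i\Big(\frac{k-k_i}{k-\bar k_i}\Big)^{r_i}+O(\epsilon^{1-o(1)}).$$

Rouché's theorem completes the proof. ∎

## 6. Explicit dynamics for localized external perturbations

First let $N=1$, and drop the index $j$. Evaluated at $k_1$, put

$$v=\Phi_0c,\qquad v_+=e^{-i\theta}Xa,\qquad v_k=(\partial_k\Phi_0)c .$$

Since $\Phi_{\rm sol}^{-1}=\Phi_0^{-1}\big(I+\frac{2i\eta}{k-k_1}P\big)$, the coefficients (5.1) are elementary:

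$$f=(I-P)v_+,\qquad\tilde f=2i\eta\,(v^\dagger v)^{-1}v^\dagger,\qquad\Xi=\Phi_0^{-1}(I-v_k\tilde f). \tag{6.1}$$

For $R=V(x)(q-q_c)$ with real $V$, we have $G_{\rm sol}=V\Gamma$, where $\Gamma=-iJ(Q_{\rm sol}-Q_c)$.

**Proposition 6.1.** *Let $\omega=(v^\dagger v)^{-1}v^\dagger v_+$. Up to the error in (1.4),*

$$\dot K=\frac\epsilon2\int V'\omega_x\,dx-i\epsilon\int V\,\tilde fJQ_cf\,dx .$$

*For $r=1$,*

$$\omega=\frac12+\frac{\sinh y-i\gamma\sin\varphi}{2(\cosh y+\gamma\cos\varphi)},$$

*where*

$$y=2\operatorname{Im}\theta+\log\frac{|a|}{|b|},\qquad\varphi=2\operatorname{Re}\theta+\arg a^\dagger b,\qquad\gamma=\frac{\zeta+\bar\zeta}{1+|\zeta|^2}\,\frac{|a^\dagger b|}{|a||b|}.$$

*Proof.* Since $U_0+U_0^\dagger=2\eta J$ at $k_1$, differentiation gives $\tilde fJf=i\omega_x$.

Also $f_x=Uf$ and $\tilde f_x=-\tilde fU$, so $(\tilde fJf)_x=2\tilde fJQ_{\rm sol}f$. Insert this in (1.4) and integrate by parts.

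The formula for $\omega$ follows from $X^\dagger X=Y^\dagger Y=(1+|\zeta|^2)I$ and $X^\dagger Y=(\zeta+\bar\zeta)I$. ∎

For background amplitude $k_0$ the same formulas hold, with $\lambda^2=k^2+k_0^2$ and $\zeta=-ik_0/(k+\lambda)$. As $k_0\to0$ we have $\gamma\to0$. With $q_c=0$, the eigenvalue equation then becomes the classical law [3]

$$\dot k_1=\frac{\epsilon\eta}2\int V'\operatorname{sech}^2y\,dx .$$

We now return to general $N$ and show that a potential does excite the unstable band.

**Proof of Corollary 1.2.** We must show that $\mathcal A$ vanishes to finite order at $\lambda_*$.

Parametrize the curve by $\varsigma=k+\lambda$, so that $4k\lambda=\varsigma^2-\varsigma^{-2}$. In the open fourth quadrant of $\varsigma$ we have $\operatorname{Re}(4ik\lambda)>0$. Since $V$ has compact support, (4.1) is meromorphic there. The point $\lambda_*$ corresponds to $\varsigma=e^{-i\pi/4}$, which lies in this quadrant.

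Suppose that $\mathcal A$ vanishes to infinite order at $\lambda_*$. Then it vanishes in the whole quadrant.

Take $\lambda=\xi-i\kappa$ with $\xi\ge1$ and $\kappa$ large, and take $k\sim\lambda$. These points lie in the quadrant, and $\operatorname{Re}(4ik\lambda)\ge1$. Two integrations by parts in $s$ give

$$0=4ik\lambda\,\mathcal A=\int V(y)e^{-2i\lambda y}\big(E_-\Gamma(y,0)E_++O(1/|\lambda|)\big)dy. \tag{6.2}$$

By hypothesis, some entry $\alpha(y)$ of $E_-\Gamma(y,0)E_+$ satisfies $\alpha(y_0)\ne0$.

Let $V_\kappa$ be the function $Ve^{-2\kappa y}$, normalized in $L^2$. Because $y_0=\min\operatorname{supp}V$, its mass concentrates at $y_0$ as $\kappa\to\infty$. Hence

$$\|V_\kappa\|_{L^1}\to0,\qquad\|(\alpha-\alpha(y_0))V_\kappa\|_{L^2}\to0 .$$

By (6.2),

$$|\widehat{\alpha V_\kappa}(2\xi)|\le C\|V_\kappa\|_{L^1}/|\xi-i\kappa|\qquad(\xi\ge1).$$

With Plancherel's theorem, these facts show that $\widehat{V_\kappa}\to0$ in $L^2(2,\infty)$.

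Since $V_\kappa$ is real, the same holds in $L^2(-\infty,-2)$. On $[-2,2]$ we have $|\widehat{V_\kappa}|\le\|V_\kappa\|_{L^1}\to0$. This contradicts $\|V_\kappa\|_{L^2}=1$.

So the order of vanishing is finite, and Theorem 1.1(a) and (c) apply. ∎

The corollary includes the setting of [6]. For example, take $k_1=i\eta$ with $\eta>1$, and let $a=b$ be a real unit vector. This gives a symmetric soliton with one simple eigenvalue and equal limits $q_\pm=I-2aa^T$. One may then take $q_c=q_\pm$.

**Proposition 6.2.** *For $R=V(x)q$ and $w_0=0$, we have $\mathcal A(\lambda_*)\ne0$ for all real Schwartz $V$ outside a proper closed subspace. For these $V$, the exit time is $\frac12\log\frac1\epsilon+\frac14\log\log\frac1\epsilon+O(1)$.*

*Proof.* We have $\mathcal A(\lambda_*)=\int V(y)e^{-i\sqrt2y}\mathcal R(y)\,dy$, where

$$\mathcal R(y)=-i\int_0^\infty e^{-2s}\pi_-D^{-1}JQ_{\rm sol}D\,\pi_+\,ds .$$

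As $y\to+\infty$, this tends to $-\frac i2\pi_-D_+^{-1}JQ_+D_+\pi_+$.

The invertible matrix $JQ_+$ anticommutes with $-ik_*J+Q_+=D_+U_0D_+^{-1}$. The limit therefore equals $-\frac i2D_+^{-1}JQ_+D_+\pi_+$, which is not zero. Thus $V\mapsto\mathcal A(\lambda_*)$ is a nonzero continuous linear map. ∎

## 7. Conclusion

For solitons of the focusing spinor model on a nonzero background, the adiabatic approximation holds with explicit coefficients and controlled errors, for any number of solitons and for both spin types. Its lifespan is logarithmic in $\epsilon$, and it is determined up to $O(1)$ whenever the radiation amplitude vanishes to finite order. By Theorem 1.1(d), the eigenvalues have hardly moved when the approximation fails. The breakdown is carried by the continuous spectrum and cannot be detected from the eigenvalue equations.

The results have three limitations.

- We assume smooth perturbations, whereas [6] allows $V\in W^{1,1}$.
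- The estimate (1.4) stops $O(\log\log\frac1\epsilon)$ before the exit time.
- The constants are not claimed to be uniform as the background amplitude tends to zero.

Whether a fast soliton remains coherent near its own center after time $T$ is left open.
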